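\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathbf I}
\newcommand{\R}{\mathbf R}

\title{The Supremum of a Random Walk with Infinite Mean:\\
Tail Asymptotics without Ladder Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
Let $M$ be the supremum of a random walk which drifts to $-\infty$ and
whose increments have no finite mean. Denisov, Foss and Korshunov
obtained bounds and asymptotics for $\P\{M>x\}$ under subexponential
conditions by analysing the ladder heights of the walk. We give a short
direct proof of their theorems. Lindley's equation yields an exact
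identity for $\P\{M>x\}$ in terms of the renewal function of the negative
parts of the increments. The lower bound is read off from this identity,
and the upper bound follows by averaging it over a long interval.
The proof also shows that the increments need not be long-tailed.

\medskip
\noindent{\bf Keywords}: supremum of a random walk, infinite mean,
subexponential distribution, Lindley's equation, renewal function
}

\section{Introduction}

Consider a random walk $S_0=0$, $S_n=\xi_1+\cdots+\xi_n$, and its supremum
$M=\sup_{n\ge0}S_n$. Here $\xi,\xi_1,\xi_2,\ldots$ are independent and
have distribution $F$ with tail $\overline F(x)=\P\{\xi>x\}$.
Write $\xi^\pm=\max\{\pm\xi,0\}$ and
$$
m(t)=\E\min\{\xi^-,t\}=\int_0^t\P\{\xi^->y\}\,dy,\qquad t\ge0.
$$
Since $m$ is concave and $m(0)=0$, the ratio $t/m(t)$ does not decrease.
Throughout the paper we work under the conditions
\begin{equation}\label{cond}
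\E\xi^-=\infty
\qquad\mbox{and}\qquad
\int_{(0,\infty)}\frac{t}{m(t)}\,F(dt)<\infty .
\end{equation}
Given the first of them, the second is Erickson's criterion
\cite[Corollary 1]{E73} for $M$ to be finite a.s.
(The implication that we use is reproved in Remark~\ref{rem.finite}.)

\begin{Definition}
A positive function $f$ is {\it long-tailed} if $f(x+t)\sim f(x)$ as
$x\to\infty$ for each fixed $t$. A distribution is long-tailed if its
tail is.
\end{Definition}

\begin{Definition}
A distribution $G$ on $[0,\infty)$ is {\it subexponential} if its tail
$\overline G$ is everywhere positive and
$\overline{G*G}(x)\sim2\overline G(x)$ as $x\to\infty$.
\end{Definition}

Every subexponential distribution is long-tailed \cite{Ch}.

For a walk with finite negative mean, the theorem of Veraverbeke
\cite{V,EV} states that
$\P\{M>x\}\sim|\E\xi|^{-1}\int_x^\infty\overline F(t)\,dt$
when this integrated tail is subexponential. Under (\ref{cond}), its
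place is taken by the distributions $G_1$ and $G_2$ on $[0,\infty)$ given by
$$
\overline G_1(x)=\min\Bigl(1,\int_0^\infty\overline F(x+t)\,
d\frac{t}{m(t)}\Bigr),\qquad
\overline G_2(x)=\min\Bigl(1,\int_1^\infty
\frac{\overline F(x+t)}{m(t)}\,dt\Bigr).
$$
The next two theorems are the main results of Denisov, Foss and Korshunov
\cite{DFK}, except that we omit their hypothesis that $F$ is long-tailed.

\begin{Theorem}\label{th.bounds}
Assume {\rm(\ref{cond})}. If $G_1$ is subexponential, then
$$
1\le\liminf_{x\to\infty}\frac{\P\{M>x\}}{\overline G_1(x)}
\le\limsup_{x\to\infty}\frac{\P\{M>x\}}{\overline G_1(x)}\le2 .
$$
\end{Theorem}

\begin{Theorem}\label{th.regular}
Assume {\rm(\ref{cond})}, and let $m$ vary regularly at infinity with
index $1-\alpha$, where $0\le\alpha\le1$. If $G_1$ is subexponential, then
\begin{equation}\label{as.1}
\P\{M>x\}\sim\frac{\overline G_1(x)}{\Gamma(1+\alpha)\Gamma(2-\alpha)}
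\quad\mbox{as }x\to\infty.
\end{equation}
If $\alpha>0$ and either $G_1$ or $G_2$ is subexponential, then
{\rm(\ref{as.1})} holds together with
\begin{equation}\label{as.2}
\P\{M>x\}\sim\frac{\overline G_2(x)}{\Gamma(\alpha)\Gamma(2-\alpha)}
\quad\mbox{as }x\to\infty.
\end{equation}
\end{Theorem}

The proof in \cite{DFK} passes through both ladder structures of the walk.
A truncated form of Wald's identity is established for the descending
ladder height, which gives estimates for its renewal function. Duality
carries these over to the ascending ladder height. Finally, $M$ is written
as a geometric sum of ascending ladder heights, and the theorem on randomly
stopped subexponential sums is applied. The same estimates are used in the
later paper \cite{D}. Borovkov \cite{B} treats regularly varying tails
by other means, under additional assumptions.

We use only the sums $T_n=\xi_1^-+\cdots+\xi_n^-$, $T_0=0$, and prove that
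\begin{equation}\label{as.0}
\P\{M>x\}\sim\sum_{n=0}^\infty\P\{\xi>x+T_n\}
\end{equation}
when the right side is a subexponential tail (Theorem~\ref{th.main}).
The truncated mean of the steps of $T_n$ is $m$ itself, so classical
renewal estimates turn (\ref{as.0}) into Theorems \ref{th.bounds} and
\ref{th.regular}. Ladder variables, duality and randomly stopped sums
are not needed. The only fact about subexponential distributions that we
quote is that they are long-tailed. Karamata's theorems on regular
variation are quoted for Theorem~\ref{th.regular}.

Several ingredients come from earlier work. Positive steps were compared
with the sums $T_n$ by Kesten \cite{Ke} and Erickson \cite{E73} in their
study of the drift. Lindley's equation is used in \cite[Theorem 5.1]{FKZ}
to prove a finite-mean analogue of our lower bound (\ref{lower}).
Zachary's proof \cite{Z} of Veraverbeke's theorem bounds $M$ by a defective
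renewal process of small mass, built from crossings of a sloping line;
Lemma~\ref{l.average} plays that role here. Comparison with a truncated
multiple of the expected tail appears, in supermartingale form, in
Denisov and Wachtel \cite{DW}. Those three arguments concern the
finite-mean case. Lemmas \ref{l.renewal} and \ref{l.sum} are known, and we
include their proofs. The steps that we have not found in the literature
are the identity of Lemma~\ref{l.identity} and its averaging in
Lemma~\ref{l.average}.

Section \ref{s.renewal} collects the renewal estimates. The identity and
the resulting bounds occupy Section \ref{s.identity}, and the theorems are
proved in Section \ref{s.asymptotics}. Section \ref{s.ladder}, which is not
needed for them, recovers the ladder-height formula of \cite{DFK}.

\section{Bounds and asymptotics for the renewal function
of the negative parts}\label{s.renewal}

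Put
$$
V(B)=\sum_{n=0}^\infty\P\{T_n\in B\},\qquad
v(t)=V((-\infty,t)),\quad t\in\R,
$$
so that $v(t)=0$ for $t\le0$. Parts (ii) and (iii) below are in
\cite[Lemma 1]{E73} and \cite[Theorem 5]{E70}.

\begin{Lemma}\label{l.renewal}
{\rm(i)} $v(y+z)-v(y)\le v(z)$ for $y\in\R$ and $z\ge0$.

{\rm(ii)} $t/m(t)\le v(t)\le 2t/m(t)$ for $t>0$.

{\rm(iii)} If $m$ varies regularly with index $1-\alpha\in[0,1]$, then
$$
v(t)\sim\frac{1}{\Gamma(1+\alpha)\Gamma(2-\alpha)}\cdot\frac{t}{m(t)}
\quad\mbox{as }t\to\infty.
$$
\end{Lemma}

\begin{proof}
The stopping time $N(t)=\min\{n\ge0:T_n\ge t\}$ is finite a.s.\ and has
mean $v(t)$. Restarting the sequence $T_n$ at time $N(y)$ gives (i).
The sum $\sum_{i=1}^{N(t)}\min\{\xi_i^-,t\}$ lies in $[t,2t]$, and its mean
is $m(t)v(t)$ by Wald's identity. This gives (ii).

Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} says the following.
If $U$ is non-decreasing and vanishes on $(-\infty,0)$, $\gamma\ge0$, and
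$\ell$ is slowly varying, then $U(t)\sim t^\gamma\ell(t)/\Gamma(1+\gamma)$ as
$t\to\infty$ if and only if
$\widehat U(s)=\int e^{-st}\,dU(t)\sim s^{-\gamma}\ell(1/s)$ as
$s\downarrow0$. Applied to $m$, it yields
$$
\widehat v(s)=\frac1{1-\E e^{-s\xi^-}}=\frac1{s\,\widehat m(s)}
\sim\frac{1/s}{\Gamma(2-\alpha)\,m(1/s)}.
$$
Applied to $v$ with $\gamma=\alpha$, it now yields (iii).
\end{proof}

Denote the right side of (\ref{as.0}) by
$$
g(x)=\int_{[0,\infty)}\overline F(x+t)\,V(dt)=\E v(\xi^+-x),\qquad x\ge0.
$$
From (ii) and (\ref{cond}) we get
\begin{equation}\label{two.facts}
g(0)=\E v(\xi^+)<\infty,\qquad v(t)/t\to0\quad\mbox{as }t\to\infty.
\end{equation}
Thus $g$ is finite, right-continuous and non-increasing, and it tends to
zero at infinity.

\section{An identity and bounds for the tail of the supremum}
\label{s.identity}

Let $\psi(x)=\P\{M>x\}$, and define
$$
k(y)=\E\bigl[v(y+\xi^+)-v(y)\bigr],\qquad y\in\R.
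$$
Note that $k(y)=g(-y)$ for $y\le0$.

\begin{Lemma}\label{l.identity}
For all $x\ge0$,
\begin{equation}\label{identity}
\psi(x)=\E k(M-x).
\end{equation}
In particular,
\begin{equation}\label{lower}
\psi(x)\ge\P\{M\le x\}\,g(x).
\end{equation}
\end{Lemma}

\begin{proof}
Splitting off the first step of the walk gives Lindley's equation
$\psi(x)=\P\{M+\xi>x\}$, $x\ge0$, where $\xi$ is independent of $M$.
Checking the cases $\xi\le0$ and $\xi>0$, we see that
$$
\I\{M+\xi>x\}=\I\{M>x+\xi^-\}+\I\{M\le x<M+\xi^+\}.
$$
Hence
\begin{equation}\label{step}
\psi(x)=\E\psi(x+\xi^-)+\P\{M\le x<M+\xi^+\}.
\end{equation}
Iterate this equation. The remainder $\E\psi(x+T_n)$ tends to zero because
$T_n\to\infty$ and $M<\infty$ a.s. Therefore
$$
\psi(x)=\int_{[0,\infty)}\P\{M\le x+t<M+\xi^+\}\,V(dt)
=\E V\bigl([M-x,\,M-x+\xi^+)\bigr),
$$
which is (\ref{identity}). On the event $\{M\le x\}$ we have
$k(M-x)=g(x-M)\ge g(x)$, and (\ref{lower}) follows.
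\end{proof}

The kernel $k$ need not be small, but its averages over long intervals
are uniformly small. This turns (\ref{identity}) into a defective renewal
inequality.

\begin{Lemma}\label{l.average}
Let $\delta>0$, and let $Y\ge0$ be independent of $M$, with
$\P\{Y>y\}=\min(1,g(y)/\delta)$ for $y\ge0$. There is an $L>0$ such that
\begin{equation}\label{upper}
\psi(x+L)\le\delta\,\P\{M+Y>x\}\quad\mbox{for all }x\ge0.
\end{equation}
\end{Lemma}

\begin{proof}
Put $k_L(y)=L^{-1}\int_{y-L}^y k(w)\,dw$. Since $\psi$ does not increase,
(\ref{identity}) gives
\begin{equation}\label{averaged}
\psi(x+L)\le\frac1L\int_0^L\psi(x+s)\,ds=\E k_L(M-x).
\end{equation}
For $y\in\R$ and $z\ge0$,
$$
\int_{y-L}^y\bigl[v(w+z)-v(w)\bigr]\,dw
=\int_0^z\bigl[v(y+s)-v(y+s-L)\bigr]\,ds .
$$
By Lemma \ref{l.renewal}(i), the left side is at most $Lv(z)$ and the right
side is at most $zv(L)$. Consequently,
$$
\sup_y k_L(y)\le\E\min\Bigl\{v(\xi^+),\ \xi^+\frac{v(L)}{L}\Bigr\}\to0
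\quad\mbox{as }L\to\infty,
$$
by (\ref{two.facts}) and dominated convergence. Choose $L$ so that
$k_L\le\delta$ everywhere. For $y\le0$ we also have $k_L(y)\le g(-y)$,
because $g$ does not increase. Thus $k_L(y)\le\delta\,\P\{Y>-y\}$ for every
real $y$. Substituting this in (\ref{averaged}) proves (\ref{upper}).
\end{proof}

\begin{Remark}\label{rem.finite}
These two proofs also show that (\ref{cond}) forces $M<\infty$.
Indeed, for $M_n=\max_{i\le n}S_i$ and $x\ge0$ we have
$\P\{M_n>x\}\le\P\{M_{n+1}>x\}=\P\{M_n+\xi>x\}$. So (\ref{step}) and
(\ref{identity}) hold for $M_n$ with $\le$ in place of $=$, and then
(\ref{upper}) holds for $M_n$ with $L$ independent of $n$. Taking
$\delta<1$ and letting first $n\to\infty$ and then $x\to\infty$, we get
$\P\{M=\infty\}\le\delta\,\P\{M=\infty\}$.
\end{Remark}

\section{The asymptotics for the tail of the supremum}\label{s.asymptotics}

Subexponentiality enters through one standard property of sums of two
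terms; compare \cite[Theorem 2.1]{Kl} and \cite[Chapter 3]{FKZ}.

\begin{Lemma}\label{l.sum}
Let $G$ be subexponential. Let $X,Y\ge0$ be independent, with tails that
are long-tailed and $O(\overline G(x))$. Then, as $x\to\infty$,
$$
\P\{X+Y>x\}=\P\{X>x\}+\P\{Y>x\}+o(\overline G(x)).
$$
\end{Lemma}

\begin{proof}
The lower estimate follows from $X+Y\ge\max\{X,Y\}$. For the upper one,
take $x\ge A>0$ and write
$$
\P\{X+Y>x\}\le\P\{X>x-A\}+\P\{Y>x-A\}+\P\{X>A,\,Y>A,\,X+Y>x\}.
$$
Choose $C$ so that both tails are at most $C\overline G$ on $[0,\infty)$,
and let $Z_1,Z_2$ be independent with distribution $G$. Given either of
$X,Y$, the last event is empty or is a tail event for the other. Replacing
the variables one at a time, we bound its probability by
\begin{align*}
C^2\,\P\{Z_1>A,\,Z_2>A,\,Z_1+Z_2>x\}
&\le C^2\bigl(\overline{G*G}(x)-2\,\P\{Z_1\le A,\,Z_2>x\}\bigr)\\
&\sim2C^2\,\overline G(A)\,\overline G(x).
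\end{align*}
Let $x\to\infty$, using that both tails are long-tailed, and then let
$A\to\infty$.
\end{proof}

Let $G_V$ be the distribution on $[0,\infty)$ with tail $\min(1,g(x))$.

\begin{Theorem}\label{th.main}
Assume {\rm(\ref{cond})}. If $G_V$ is subexponential, then
$\P\{M>x\}\sim g(x)$ as $x\to\infty$.
\end{Theorem}

\begin{proof}
By (\ref{lower}), $\liminf\psi(x)/g(x)\ge1$. Fix $c>1$, choose $\delta>0$
with $1+c\delta<c$, and take $Y$ and $L$ from Lemma~\ref{l.average}.
Let $X\ge0$ be independent of $Y$, with tail $\varphi(x)=\P\{X>x\}$ equal
to $\min(1,cg(x))$ for $x\ge0$. By Lemma~\ref{l.sum},
$\delta\,\P\{X+Y>x-L\}\sim(1+c\delta)g(x)$. So there is an $x_0\ge L$ such
that
\begin{equation}\label{barrier}
\delta\,\E\varphi(x-L-Y)\le\varphi(x)\quad\mbox{for }x\ge x_0.
\end{equation}
Choose $u\ge0$ with $\psi(u)\le\varphi(x_0)$. We claim that
\begin{equation}\label{claim}
\psi(x+u)\le\varphi(x)\quad\mbox{for all }x\in\R.
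\end{equation}
For $x<0$ the right side equals $1$, and for $0\le x\le x_0$ the claim
follows by monotonicity from the choice of $u$. Suppose it holds on
$(-\infty,r]$, where $r\ge x_0$. For $r<x\le r+L$ we have $x-L-Y\le r$, so
(\ref{upper}) and (\ref{barrier}) give
$$
\psi(x+u)\le\delta\,\E\psi(x+u-L-Y)\le\delta\,\E\varphi(x-L-Y)\le\varphi(x).
$$
This proves (\ref{claim}) by induction. Since $g$ is long-tailed,
$\limsup\psi(x)/g(x)\le c$, and $c>1$ was arbitrary.
\end{proof}

It remains to replace $V$ by an explicit measure. For a locally finite
measure $\mu$ on $[0,\infty)$, Fubini's theorem gives
\begin{equation}\label{fubini}
g_\mu(x):=\int_{[0,\infty)}\overline F(x+t)\,\mu(dt)
=\E\bigl[\mu([0,\xi-x));\ \xi>x\bigr].
\end{equation}

\begin{Lemma}\label{l.compare}
Suppose that $\min(1,g_\mu)$ is the tail of a subexponential distribution,
and that the lower and upper limits $a$ and $b$ of $v(t)/\mu([0,t))$ as
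$t\to\infty$ are positive and finite. Then $G_V$ is subexponential and
\begin{equation}\label{compare}
a\le\liminf_{x\to\infty}\frac{g(x)}{g_\mu(x)}
\le\limsup_{x\to\infty}\frac{g(x)}{g_\mu(x)}\le b.
\end{equation}
\end{Lemma}

\begin{proof}
The measure $V$ is infinite, hence so is $\mu$. For every $A>0$ we have
$g_\mu(x-A)\ge\mu([0,A])\overline F(x)$. As $g_\mu$ is long-tailed and $A$
is arbitrary, $\overline F(x)=o(g_\mu(x))$.

For each $\varepsilon\in(0,a)$ there is a constant $C$ such that
$$
(a-\varepsilon)\mu([0,t))-C\le v(t)\le(b+\varepsilon)\mu([0,t))+C
\quad\mbox{for all }t>0.
$$
Put $t=\xi-x$ and take expectations over $\{\xi>x\}$. By (\ref{fubini}),
$$
(a-\varepsilon)g_\mu(x)-C\overline F(x)\le g(x)
\le(b+\varepsilon)g_\mu(x)+C\overline F(x),
$$
and (\ref{compare}) follows. Next, for fixed $t>0$,
Lemma~\ref{l.renewal}(i) gives
$$
0\le g(x)-g(x+t)\le v(t)\overline F(x)=o(g(x)),
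$$
so $g$ is long-tailed. Now Lemma~\ref{l.sum}, with
$\overline G=\min(1,g_\mu)$ and with $X,Y$ distributed as $G_V$, shows that
$G_V$ is subexponential.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th.bounds} and \ref{th.regular}]
Let $\mu_1(dt)=d(t/m(t))$, so that $\overline G_1=\min(1,g_{\mu_1})$.
Whether or not $\mu_1$ is given an atom at the origin,
$\mu_1([0,t))\sim t/m(t)$. Suppose that $G_1$ is subexponential, and apply
Lemma~\ref{l.compare} with $\mu=\mu_1$, followed by Theorem~\ref{th.main}.
By Lemma~\ref{l.renewal}(ii), $1\le a\le b\le2$, which proves
Theorem~\ref{th.bounds}. If $m$ varies regularly, then
$a=b=1/(\Gamma(1+\alpha)\Gamma(2-\alpha))$ by Lemma~\ref{l.renewal}(iii),
which proves (\ref{as.1}).

Now let $\alpha>0$ and $\mu_2(dt)=\I\{t>1\}\,dt/m(t)$. The function $1/m$
varies regularly with index $\alpha-1>-1$, so by Karamata's integration
theorem \cite[Proposition 1.5.8]{BGT},
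$\mu_2([0,t))\sim t/(\alpha m(t))$. If $G_2$ is subexponential, the same
argument applies with $\mu=\mu_2$ and
$a=b=1/(\Gamma(\alpha)\Gamma(2-\alpha))$, and gives (\ref{as.2}).
Finally, the proof of (\ref{compare}) works for any infinite, locally
finite measure in place of $V$. Applied to the pair $\mu_1,\mu_2$, it gives
$\overline G_1(x)\sim\alpha\overline G_2(x)$ if either distribution is
subexponential. In that case (\ref{as.1}) and (\ref{as.2}) are equivalent.
\end{proof}

\section{The asymptotics in terms of ladder heights}\label{s.ladder}

The paper \cite{DFK} also expresses the asymptotics through the renewal
measure $H_*$ of the absolute values of the weak descending ladder heights
(Theorem 3 there). That statement follows from the results above.
Put $p=\P\{M=0\}$, which is positive because $M$ is finite.

\begin{Corollary}
Under the conditions of Theorem \ref{th.bounds},
$$
\P\{M>x\}\sim\frac1p\int_{[0,\infty)}\overline F(x+t)\,H_*(dt)
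\quad\mbox{as }x\to\infty.
$$
\end{Corollary}

\begin{proof}
The integral equals $\rho((x,\infty))$, where $\rho$ is the law of the first
strict ascending ladder height, a measure of mass $1-p$; see
\cite[Section XII.3]{F}. Let $\pi$ be the law of $M$. We have shown that
$\psi\sim g$ and that $G_V$ is subexponential, so $\pi$ is subexponential by
Lemma~\ref{l.sum}. The strong Markov property gives
$\pi=p\delta_0+\rho*\pi$, where $\delta_0$ is the unit mass at $0$.
Hence $p\rho\le\pi$ and
$$
\psi(x)=\rho((x,\infty))+\int_{(0,x]}\psi(x-y)\,\rho(dy).
$$
For fixed $A$, the integral over $(0,A]$ is $(\rho((0,A])+o(1))\psi(x)$.
The integral over $(A,x]$ is at most
$$
\frac1p\int_{(A,x]}\psi(x-y)\,\pi(dy)
\le\frac{\overline{\pi*\pi}(x)-\psi(x)-\pi([0,A])\psi(x)}{p}
\sim\frac{\psi(A)}{p}\,\psi(x).
$$
Letting $A\to\infty$, we see that the whole integral is
$(1-p+o(1))\psi(x)$. Therefore $\rho((x,\infty))\sim p\psi(x)$.
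\end{proof}

\end{document}
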